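\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\begin{center}
\textbf{\Large The distribution of Iwasawa $\lambda$-invariants\\[1mm]
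of elliptic curves with a rational torsion point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\noindent\textbf{Abstract.}\quad
We determine the size of the cyclotomic $\lambda$-invariant at $p=3,5,7$ for almost all elliptic curves over $\Q$ which have a rational point of order $p$ and are semistable at $p$. Among the curves of height at most $X$ it is asymptotic to $\frac{p-1}{2\log p}\log\log X\cdot\log\log\log X$. For every $p\ge5$ we also show that the Eisenstein newforms of prime level $N\equiv1\pmod p$ have $\lambda=2j$ for a proportion $(p-1)/p^{j+1}$ of the levels. Both results come from an exact formula for $\lambda$ in terms of Frobenius elements in one Galois extension of $\Q$, built from cyclotomic units.

\section{Introduction}

Let $p$ be an odd prime and let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$, a tower of cyclic extensions of degree $p$. The number of primes of $\Q_\infty$ above a prime $\ell\ne p$ is
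$$s_\ell=p^{\,\nu_p(\ell^{p-1}-1)-1}.$$
An elliptic curve $E/\Q$ with good ordinary or multiplicative reduction at $p$ has Iwasawa invariants $\mu(E)$ and $\lambda(E)$, attached to its $p^\infty$-Selmer group over $\Q_\infty$. The equality $\mu(E)=0$ means that this group has finite $p$-torsion, and $\lambda(E)$ is its $\Z_p$-corank.

Kozuma \cite{Ko} compared the $3$-isogeny Selmer groups of curves $y^2+axy+by=x^3$ with the units and ideal classes of a cyclic cubic extension. We study the relation between Selmer groups and units for the whole $p^\infty$-Selmer group and the whole tower, and use it to find how $\lambda$ is distributed.

Let $\mathcal{E}_p(X)$ be the set of elliptic curves over $\Q$ of naive height at most $X$ which have a rational point of order $p$ and are semistable at $p$. A property holds for \emph{almost all} of them if the proportion of exceptions tends to $0$ as $X\to\infty$. Put
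\begin{align*}
\sigma(E)&:=\sum\bigl\{s_\ell \bigm| \text{$\ell\ne p$, $E$ has split multiplicative reduction at $\ell$}\bigr\},\\
\tau(E)&:=\max\bigl\{s_\ell \bigm| \text{$\ell\equiv1\!\!\pmod p$, $E[p]$ is ramified at $\ell$}\bigr\},
\end{align*}
where the sum has one term for each $\ell$ and an empty maximum is $0$.

\begin{theorem}\label{main}
Let $p\in\{3,5,7\}$, let $\varepsilon>0$, and let $\psi(X)$ be any function tending to infinity. Almost all $E\in\mathcal{E}_p(X)$ satisfy $\mu(E)=0$,
$$\bigl|\lambda(E)-\sigma(E)+\tau(E)\bigr|\le\psi(X),$$
and
$$\left|\frac{\lambda(E)}{\log\log X\cdot\log\log\log X}-\frac{p-1}{2\log p}\right|<\varepsilon .$$
\end{theorem}

With a single bad prime there is a limiting distribution, and $p$ may be arbitrarily large. Let $p\ge5$ and let $N\equiv1\pmod p$ be prime. By Mazur \cite{Ma}, there are a newform $f$ of weight $2$ on $\Gamma_0(N)$ and a prime $\mathfrak{p}\mid p$ of its coefficient field with $a_\ell(f)\equiv1+\ell\pmod{\mathfrak{p}}$ for all primes $\ell\ne N$. We call $f$ an \emph{Eisenstein newform}. Its invariants are taken for a lattice whose reduction is non-split and contains the trivial representation. Such a lattice exists by \cite{Ri}, Proposition~2.1.

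\begin{theorem}\label{prime}
Let $p\ge5$ and $j\ge0$. There is a set $\mathcal{N}_j$ of primes $N\equiv1\pmod p$, defined by a Frobenius condition in a number field, such that an Eisenstein newform $f$ of level $N$ has
$$\mu(f)=0,\quad\lambda(f)=2j$$
if and only if $N\in\mathcal{N}_j$. The density of $\mathcal{N}_j$ among the primes $N\equiv1\pmod p$ is $(p-1)/p^{j+1}$.
\end{theorem}

These densities add up to $1$. The following notation is used throughout.

\begin{center}
\begin{tabular}{ll}
$\Omega$ &: the ring $\F_p[[\Gamma]]=\F_p[[T]]$, where $\Gamma=\Gal(\Q_\infty/\Q)$ has generator $1+T$.\\
$\K$, $\ord$ &: the fraction field of $\Omega$ and its $T$-adic valuation.\\
$x\mapsto\bar x$ &: the involution of $\K$ which inverts $\Gamma$.\\
$\Omega^{\pm}$ &: the set of $x\in\Omega$ with $\bar x=\pm x$.\\
$\omega$, $\kappa$ &: the cyclotomic characters $G_\Q\to\F_p^{*}$ and $G_\Q\to\Gamma\subset\Omega^{*}$.\\
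$G_0$ &: the Galois group of the maximal extension unramified outside $p\infty$.
\end{tabular}
\end{center}

\noindent
In \S\ref{sec_rho} we attach an element $\theta_\ell\in\K$ to every prime $\ell\equiv\pm1\pmod p$. It is read off from the Frobenius at $\ell$ in an extension of $\Q$ which depends only on $p$.

\begin{theorem}[Special case of Theorem~\ref{formula}]\label{special}
Let $E/\Q$ be a semistable elliptic curve with a rational point of order $p$ and good reduction at $p$. Put $\Theta=\sum n_\ell\theta_\ell$, where $\ell\ne p$ runs over the primes at which $E[p]$ is ramified and $n_\ell\in\F_p^{*}$ is the local constant \eqref{nl}. Then $\mu(E)=0$ if and only if $\Theta\ne0$, and in that case
$$\lambda(E)=\sigma(E)+\ord\Theta .$$
\end{theorem}

We do not prove that $\Theta\neq0$ whenever $E[p]$ is non-split. Nor do we treat irreducible $E[p]$ or additive reduction at $p$; the latter excludes the curves with $j=0$ in \cite{Ko}.

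The elements $\theta_\ell$ are introduced in \S\ref{sec_rho} and the three families of curves in \S\ref{sec_WE}. The descent over $\Q_\infty$ is carried out in \S\ref{sec_descent}. In \S\ref{sec_main} we discuss earlier work and prove the theorems. The proofs use a reciprocity law (\S\ref{sec_rec}), some cohomological and analytic lemmas (\S\ref{sec_lemmas}) and a sieve estimate (\S\ref{sec_large}).

\section{First properties of the elements $\theta_\ell$}\label{sec_rho}

Fix a primitive $p$-th root of unity, so that $\mu_p=\F_p(\omega)$. For each prime $\ell$ fix a decomposition group $G_\ell\subset G_\Q$ and a Frobenius element $\Fr_\ell\in G_\ell$. All cochains are continuous.

Let $\U$ be the set $\F_p^{*}\times\Gamma\times\Omega\times\Omega^{-}$ with the group law
$$(w,k,u,z)(w',k',u',z')=\Bigl(ww',\,kk',\,u+wku',\,z+w^2z'+\tfrac12\bigl(\bar u\,wku'-u\,\overline{wku'}\bigr)\Bigr).$$
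It is the semidirect product of $\F_p^{*}\times\Gamma$ with a Heisenberg group, and its Haar measure is the product measure.

\begin{proposition}\label{rho}
There is a continuous surjective homomorphism
$$\rho=(\omega,\kappa,u,z):G_0\longrightarrow\U$$
such that $u\bmod T$ represents the Kummer class of $p$ in $H^1(G_0,\mu_p)$.
\end{proposition}

\begin{proof}
Lemma~\ref{coh0} provides a cocycle $u$ with values in $\Omega(\omega\kappa)$ which lifts the class of $p$. Then $\bar u$ is a cocycle with values in $\Omega(\omega\kappa^{-1})$. The module $\Omega^{-}(\omega^2)$ is a product of copies of $\F_p(\omega^2)$, so its $H^2$ vanishes by the same lemma. Hence we can solve
$$dz=\tfrac12(u\cup\bar u-\bar u\cup u)$$
for a cochain $z$ with values in $\Omega^{-}(\omega^2)$. This equation says that $\rho$ is a homomorphism.

The pair $(\omega,\kappa)$ is surjective. On its kernel $u$ is a homomorphism, whose image is closed and stable under $\Gamma$, hence an ideal of $\Omega$. As $p$ is not a $p$-th power in $\Q(\mu_{p^\infty})$, the ideal is $\Omega$. The commutator of $(1,1,1,*)$ and $(1,1,b,*)$ is $(1,1,0,b-\bar b)$, and the elements $b-\bar b$ fill $\Omega^{-}$.
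\end{proof}

One may take for $u$ the Kummer cocycle of the norm-compatible system of cyclotomic $p$-units in the layers of $\Q_\infty$, whose bottom term is $p$.

We fix $\rho$ and write $\rho(\Fr_\ell)=(w_\ell,k_\ell,u_\ell,z_\ell)$ for $\ell\neq p$. Thus $w_\ell=\ell\bmod p$ and $\ord(k_\ell-1)=s_\ell$. For $\ell\equiv\pm1\pmod p$ define
\begin{equation}\label{theta}
\theta_\ell:=z_\ell-\frac12\cdot\frac{w_\ell k_\ell+1}{w_\ell k_\ell-1}\,u_\ell\bar u_\ell\in\K .
\end{equation}

\begin{lemma}\label{pole}
If $\ell\equiv-1\pmod p$ then $\theta_\ell\in\Omega$. If $\ell\equiv1\pmod p$ then $T^{s_\ell}\theta_\ell$ lies in $\Omega$, and it is congruent modulo $T^{s_\ell}$ to an $\F_p^{*}$-multiple of $u_\ell\bar u_\ell$.
\end{lemma}

\begin{proof}
In the first case the denominator $-k_\ell-1$ is a unit. In the second case $k_\ell=(1+T^{s_\ell})^{e}\equiv1+eT^{s_\ell}\pmod{T^{2s_\ell}}$ for some $e\in\Z_p^{*}$.
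\end{proof}

\begin{proposition}\label{density}
For $j\ge0$, the primes $\ell\equiv1\pmod p$ with $s_\ell+\ord\theta_\ell=2j$ are defined by a Frobenius condition in a number field. Their relative density is $(p-1)/p^{j+1}$.
\end{proposition}

\begin{proof}
On the subgroup $w=1$ of $\U$ consider the continuous function
$$R(k,u,z):=\frac{k-1}{k+1}\,z-\frac12\,u\bar u\in\Omega^{+}.$$
Then $s_\ell+\ord\theta_\ell=\ord R(\rho(\Fr_\ell))$. Conjugation by $(w',k',0,z')$ multiplies $R$ by $w'^2$. Conjugation by $(1,1,b,0)$ adds $(1-k)b$ to $u$ and adds
$$\tfrac12\bigl((1+k^{-1})u\bar b-(1+k)\bar ub+(k^{-1}-k)b\bar b\bigr)$$
to $z$, which leaves $R$ unchanged. So the set $\{\ord R\ge2j\}$ is open, closed and stable under conjugation. By Proposition~\ref{rho} and Chebotarev's theorem, it is enough to show that $\ord R$ is even or infinite and that this set has relative measure $p^{-j}$.

The uniformizer $t=T/(2+T)$ satisfies $\bar t=-t$. Hence $\Omega^{+}=\F_p[[t^2]]$ and $\Omega^{-}=t\,\Omega^{+}$, which gives the parity. Fix $k\ne1$ and write $\ord(k-1)=2h-1$. As $z$ varies, the first term of $R$ is uniformly distributed in $t^{2h}\Omega^{+}$. For $j\le h$ the condition $\ord R\ge2j$ means $\ord u\ge j$, which has probability $p^{-j}$. For $j>h$ it requires $\ord u\ge h$, and for each such $u$ it has probability $p^{-(j-h)}$. The measure is $p^{-j}$ in both cases.
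\end{proof}

\section{Weierstrass forms of the curves with a point of order $p$}\label{sec_WE}

Let $p\in\{3,5,7\}$ and $m:=(p-1)/2$. For integers $a,b$ let $E_{a,b}$ be the curve
\begin{align*}
p=3:&\quad y^2+axy+by=x^3,\\
p=5:&\quad y^2+(b-a)xy-ab^2y=x^3-abx^2,\\
p=7:&\quad y^2+(b^2+ab-a^2)xy+a^2b^3(b-a)y=x^3+a^2b(b-a)x^2.
\end{align*}
The point $(0,0)$ has order $p$, and the discriminant is $F_1^{\,p}F_2$ with
\begin{center}
\begin{tabular}{c|c|c}
$p$ & $F_1$ & $F_2$\\ \hline
$3$ & $b$ & $a^3-27b$\\
$5$ & $ab$ & $a^2-11ab-b^2$\\
$7$ & $ab(a-b)$ & $a^3-8a^2b+5ab^2+b^3$
\end{tabular}
\end{center}
For $p=5,7$ the polynomial $F_2(x,1)$ has $p$-power discriminant and defines the real subfield of $\Q(\mu_p)$.

Let $\mathcal{B}(H)$ be the box $|a|\le H$, $|b|\le H^3$ if $p=3$, and the box $|a|,|b|\le H$ otherwise. Let $\mathcal{F}(H)\subset\mathcal{B}(H)$ consist of the pairs with $F_1\ne0$ and $p\nmid F_2$ which are reduced. For $p=5,7$ this means $\gcd(a,b)=1$, and for $p=3$ it means that no prime $\ell$ has $\ell\mid a$ and $\ell^3\mid b$. The set $\mathcal{F}(H)$ fills a positive proportion of $\mathcal{B}(H)$.

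We recall the standard properties of these normal forms (see \cite{Fi}, \S1, for $p=5,7$). The pairs in $\bigcup_H\mathcal{F}(H)$ give minimal models of exactly the curves in $\bigcup_X\mathcal{E}_p(X)$, each a bounded number of times. The naive height is comparable to a fixed power of the least $H$ with $(a,b)\in\mathcal{B}(H)$. So Theorem~\ref{main} may be proved for almost all pairs in $\mathcal{F}(H)$, with $H$ in place of $X$.

\begin{lemma}\label{reduction}
Let $(a,b)\in\mathcal{F}(H)$ and $\ell\ne p$.
\begin{enumerate}
\item If $\ell\mid F_1F_2$ and $\ell\nmid\gcd(a,b)$, the reduction at $\ell$ is multiplicative and $\ell$ divides only one of $F_1,F_2$. It is split if and only if $\ell\mid F_1$ or $\ell\equiv1\pmod p$.
\item If $E_{a,b}[p]$ is ramified at $\ell$ then $\ell\mid F_2$. If $\ell\,\|\,F_2$ and $\ell\nmid\gcd(a,b)$ then it is ramified at $\ell$.
\item The condition $\ell\mid F_1$ has density $m/\ell+O(\ell^{-2})$ in $\Z_\ell^2$. So has $\ell\mid F_2$ when $\ell\equiv1\pmod p$. The conditions $\ell\mid\gcd(F_1,F_2)$ and $\ell^2\mid F_2$ have density $O(\ell^{-2})$.
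\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the invariant $c_4$ is a unit at $\ell$. If $\ell\mid F_1$, the node is $(0,0)$ and has the rational tangent $y=0$. If $\ell\mid F_2$, the point $(0,0)$ reduces to a smooth point, so $p$ divides $\ell-1$ in the split case and $\ell+1$ in the non-split case. At a multiplicative prime, $E[p]$ is ramified exactly when $p$ does not divide the valuation of the discriminant. Since $\gcd(a,b)\mid F_2$, this gives (2). Part (3) is a count of roots.
\end{proof}

\section{Descent theory over $\Q_\infty$ via $p$-isogeny}\label{sec_descent}

Let $p$ again be any odd prime. Let $f=\sum a_nq^n$ be a newform of weight $2$ on $\Gamma_0(N)$, with $p^2\nmid N$, which is ordinary at a prime $\mathfrak{p}\mid p$. Write $\OO$ for the completed ring of coefficients, $\varpi$ for a uniformizer and $\F$ for the residue field. Let $A$ be the quotient of the $\mathfrak{p}$-adic representation of $f$, taken with cyclotomic determinant, by a stable lattice. We assume:
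\begin{equation}\label{hyp}
\text{$M:=A[\varpi]$ contains a non-zero vector $e_1$ fixed by $G_\Q$.}
\end{equation}
The module $A=E[p^\infty]$ with $E\in\mathcal{E}_p(X)$ is an example, because supersingular reduction would make $E[p]$ irreducible.

There is an exact sequence $0\to A^{+}\to A\to A^{-}\to0$ of divisible $G_p$-modules with $A^{-}$ unramified of corank one. Let $\Sigma$ be the set of primes $\ell\ne p$ dividing $N$. Let $\Q_\Sigma$ be the maximal extension unramified outside $\Sigma\cup\{p,\infty\}$, and put $G_\Sigma=\Gal(\Q_\Sigma/\Q)$. The Selmer group is
\begin{equation}\label{sel}
\Sel(A):=\Ker\Bigl[H^1(\Q_\Sigma/\Q_\infty,A)\to H^1(\Q_{\infty,p},A^{-})\oplus\bigoplus_{\ell\in\Sigma}\mathcal{H}_\ell\Bigr],
\end{equation}
where $\mathcal{H}_\ell=\bigoplus_{v\mid\ell}H^1(\Q_{\infty,v},A)$. For an elliptic curve it is the classical Selmer group (\cite{CG}, Proposition~4.3; \cite{Gr}, \S2). We write $\mu(A)=0$ if $\Sel(A)[\varpi]$ is finite, and then $\lambda(A)$ is the $\OO$-corank of $\Sel(A)$. As in Greenberg--Vatsal \cite{GV}, we first drop the conditions at $\Sigma$ and work modulo $\varpi$.

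\subsection{On the residual Selmer group}

Inertia at $p$ acts on $A^{+}[\varpi]$ through $\omega$, so a generator $e_2$ of this line completes $e_1$ to a basis of $M$. We have
$$g e_2=\omega(g)\bigl(e_2+c(g)e_1\bigr),$$
where $c$ is a cocycle of $G_\Sigma$ with values in $\F(\omega^{-1})$ which vanishes identically on $G_p$.

Extend the scalars of $\Omega$ and $\K$ to $\F$, and put $W=\K/\Omega$. By Shapiro's lemma, the cohomology of an $\F$-module over $\Q_\infty$ is the cohomology over $\Q$ of its tensor product with $W(\kappa)$. The same holds locally at $p$. So the map to be studied is
$$\loc:H_M:=H^1\bigl(G_\Sigma,M\otimes W(\kappa)\bigr)\longrightarrow H^1\bigl(G_p,W(\kappa)\bigr),$$
given by the coefficient of $e_1$.

By Lemma~\ref{cohS} there is a cochain $x:G_\Sigma\to\K(\kappa)$ with $dx=-c\cup u$. This equation says that $xe_1+ue_2$ is a cocycle with values in $M\otimes\K(\kappa)$. The restriction of $x$ to $G_p$ is a cocycle, and we define
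\begin{equation}\label{Theta}
\Theta(A):=\inv_p(x\cup\bar u)\in\K .
\end{equation}
Here $\inv_\ell:H^2(G_\ell,\K(\omega))\to\K$ is the local invariant, applied to each coefficient. Put
$$r_0:=\sum_{\ell\in\Sigma}s_\ell,\qquad r_1:=\sum_{\ell\in\Sigma,\ \ell\equiv1\ (p)}s_\ell .$$

\begin{proposition}\label{residual}
We have $H^2(\Q_\Sigma/\Q_\infty,M)=0$. If $\Theta(A)=0$ then $\Ker(\loc)$ is infinite. Otherwise $\loc$ is surjective and
$$\dim_\F\Ker(\loc)=r_0+r_1+\ord\Theta(A).$$
\end{proposition}

\begin{proof}
Lemma~\ref{cohS} gives the vanishing of $H^2$ and an exact sequence
$$0\longrightarrow H^1(G_\Sigma,W(\kappa))\longrightarrow H_M\stackrel{\pi}{\longrightarrow}H^1(G_\Sigma,W(\omega\kappa))\longrightarrow0.$$
Call $\dim\Ker-\dim\Coker$ the index of a map whose kernel and cokernel are finite. It is additive under composition, and $\pi$ has index $r_1$.

Choose $n\geq 0$ such that $T^nx$ has values in $\Omega$. Define $\iota:W\to H_M$ by sending $v$ to the class of $v\cdot(T^nxe_1+T^nue_2)$. By Lemma~\ref{cohS} the map $\pi\iota:v\mapsto T^nv\,u$ has index $n-r_0$. Hence $\iota$ has finite kernel and cokernel, and index $n-r_0-r_1$.

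Under the isomorphism of Lemma~\ref{cohp}, the composite $\loc\circ\,\iota$ is multiplication by $T^n\Theta(A)\in\Omega$ on $W$. If $\Theta(A)=0$, then $\loc$ kills the infinite image of $\iota$. If not, the composite is surjective of index $n+\ord\Theta(A)$. Subtracting the index of $\iota$ gives the result.
\end{proof}

\subsection{On the Selmer group $\Sel(A)$}

Let $\delta=1$ if $p\mid N$ and $\delta=0$ otherwise. For $\ell\in\Sigma$ put
$$
\epsilon_\ell:=\begin{cases}
0&\text{if $\ell\,\|\,N$ and $a_\ell=-1$},\\
2&\text{if $\ell^2\mid N$ and $\ell\equiv1\pmod p$},\\
1&\text{otherwise}.
\end{cases}
$$

\begin{proposition}\label{descent}
We have $\mu(A)=0$ if and only if $\Theta(A)\ne0$, and in that case
$$\lambda(A)=\sum_{\ell\in\Sigma}\epsilon_\ell s_\ell-\delta+\ord\Theta(A).$$
\end{proposition}

\begin{proof}
By \cite{GV}, Proposition~2.4, the $\OO$-module $\mathcal{H}_\ell$ is cofinitely generated of corank $d_\ell s_\ell$, where $d_\ell$ is the multiplicity of $\ell^{-1}$ as a root of $1-a_\ell X$ modulo $\varpi$. If $\ell^2\mid N$ then $a_\ell=0$. If $\ell\,\|\,N$, comparison of the eigenvalues of Frobenius on $M$ gives $\{a_\ell,a_\ell\ell\}\equiv\{1,\ell\}$, so that
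\begin{equation}\label{nonsplit}
a_\ell=-1\quad\Longrightarrow\quad\ell\equiv-1\pmod p .
\end{equation}
Checking each case, we obtain
\begin{equation}\label{local}
r_0+r_1-\sum_{\ell\in\Sigma}d_\ell s_\ell=\sum_{\ell\in\Sigma}\epsilon_\ell s_\ell .
\end{equation}

Let $\widetilde H^i(A)$ be the cohomology of the mapping fibre of the map of cochain complexes $C^\bullet(\Q_\Sigma/\Q_\infty,A)\to C^\bullet(\Q_{\infty,p},A^{-})$, and define $\widetilde H^i(M)$ likewise. Let $\Sel^\Sigma(A)$ be defined as in \eqref{sel} without the groups $\mathcal{H}_\ell$. There is an exact sequence
$$H^0(\Q_\infty,A)\longrightarrow H^0(\Q_{\infty,p},A^{-})\longrightarrow\widetilde H^1(A)\longrightarrow\Sel^\Sigma(A)\longrightarrow0 .$$
The first group is finite, since the representation of $f$ is irreducible and odd. The second has corank $\delta$. Indeed, Frobenius acts on $A^{-}$ by a number $\alpha\equiv1\pmod\varpi$, which has absolute value $\sqrt p$ if $p\nmid N$ and equals $\pm1$ if $p\mid N$.

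The line $H^0(\Q_\infty,M)=\F e_1$ maps isomorphically onto $A^{-}[\varpi]$. Thus $\widetilde H^i(M)$ is $0$, $\Ker(\loc)$, $\Coker(\loc)$ for $i=0,1,2$. The long exact sequence for multiplication by $\varpi$ gives $\widetilde H^0(A)=0$ and $\widetilde H^1(A)[\varpi]=\Ker(\loc)$. The modules $\widetilde H^1(A)$ and $\Sel(A)$ differ by cofinitely generated $\OO$-modules, so the first assertion follows from Proposition~\ref{residual}.

Suppose $\Theta(A)\ne0$. Then $\widetilde H^2(M)=0$. Hence $\widetilde H^1(A)$ is divisible, $\widetilde H^2(A)=0$, and $\Sel^\Sigma(A)$ has corank $r_0+r_1+\ord\Theta(A)-\delta$. In view of \eqref{local}, it remains to see that the map in \eqref{sel} is surjective.

Its first component is surjective because $\widetilde H^2(A)=0$. So its cokernel is a quotient of $\bigoplus\mathcal{H}_\ell$, and the dual $Y$ of this cokernel is killed by a distinguished polynomial $P\in\Lambda=\OO[[\Gamma]]$. Proposition~\ref{residual} also gives $H^2(\Q_\Sigma/\Q_\infty,A)=0$. The Poitou--Tate sequence therefore embeds $Y$ in the Iwasawa cohomology group $H^1(G_\Sigma,A^{*}\otimes\Lambda)$, where $A^{*}=\mathrm{Hom}(A,\mu_{p^\infty})$. The $P$-torsion of that group is a quotient of $H^0(G_\Sigma,A^{*}\otimes\Lambda/P)$. This vanishes, since $\Lambda/P$ is free over $\OO$ and $A^{*}$ has no invariants over $\Q_\infty$. Thus $Y=0$.
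\end{proof}

\section{Cyclotomic units, Frobenius elements and Selmer groups}\label{sec_main}

Greenberg conjectured that $\mu$ vanishes for some curve in every isogeny class (\cite{Gr}, Conjecture~1.11). When $E[p]$ is reducible and its constituent unramified at $p$ is odd, Greenberg and Vatsal \cite{GV} expressed $\lambda$ through abelian Iwasawa invariants. A rational point of order $p$ puts us in the opposite case, to which their formula does not apply. There Trifkovi\'c \cite{Tr} found infinitely many curves with $\mu=0$ for $p=3,5$. Bella\"iche--Pollack \cite{BP} and Pollack--Wake \cite{PW} studied this case in Hida families. The case $j=0$ of Theorem~\ref{prime}, in which $p$ is not a $p$-th power modulo $N$, is essentially the one treated in \cite{Ma} and \cite{PW}. Recent preprints announce Greenberg's conjecture at Eisenstein primes \cite{LY}, \cite{Yi}, and at all large primes for a given curve \cite{X}. We make no use of them.

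Our concern is the value of $\lambda$. Its variation is known when $E[p]$ is held fixed \cite{GV}. Ellenberg--Jain--Venkatesh \cite{EJV} proposed a random matrix model for the $\lambda$-invariants of class groups, and Kundu--Ray \cite{KR} obtained bounds on densities for elliptic curves from the Euler characteristic. We know of no earlier determination of the distribution of $\lambda$, at an odd prime, in a family where the residual representation varies.

Keep the setting of \S\ref{sec_descent}. For $\ell\equiv\pm1\pmod p$ let $\chi_\ell:G_\ell\to\F_p(\omega^2)$ be the unramified homomorphism with $\chi_\ell(\Fr_\ell)=1$, and put
\begin{equation}\label{nl}
n_\ell:=\inv_\ell(c\cup\chi_\ell)\in\F .
\end{equation}
By local duality, $n_\ell\ne0$ exactly when $c$, or equivalently $M$, is ramified at $\ell$. No other prime $\ell\ne p$ ramifies in $M$, since the restriction of $c$ to tame inertia is a Frobenius-equivariant map $\F_p(\omega)\to\F(\omega^{-1})$.

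\begin{theorem}\label{formula}
Assume \eqref{hyp} and put $\Theta=\sum n_\ell\theta_\ell$, summed over the primes $\ell\ne p$ at which $M$ is ramified. Then $\mu(A)=0$ if and only if $\Theta\ne0$, and in that case
$$\lambda(A)=\sum_{\ell\in\Sigma}\epsilon_\ell s_\ell-\delta+\ord\Theta .$$
\end{theorem}

\begin{corollary}\label{cor}
Suppose that, among the primes $\ell\equiv1\pmod p$ at which $M$ is ramified, a single prime $\ell_0$ has the largest $s_\ell$. If $p$ is not a $p$-th power modulo $\ell_0$, then $\mu(A)=0$ and $\lambda(A)=\sum\epsilon_\ell s_\ell-\delta-s_{\ell_0}$.
\end{corollary}

\begin{proof}
The element $u_{\ell_0}$ is a unit, so $\ord\Theta=-s_{\ell_0}$ by Lemma~\ref{pole}.
\end{proof}

\begin{example}
For $p=5$ the curve $E_{1,1}$ has discriminant $-11$, and we recover the known values $\mu=\lambda=0$. For $p=7$ the curve $E_{3,1}$ has discriminant $-2^73^7\cdot29$. The three bad primes are split with $s_\ell=1$, and $7$ is not a seventh power modulo $29$. Hence $\mu=0$ and $\lambda=2$.
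\end{example}

\begin{remark}
Since $\bar\theta_\ell=-\theta_\ell$, the order of a non-zero $\Theta$ is odd. So in Theorem~\ref{special} the sign $(-1)^{\lambda(E)}$ is the root number of $E$, as it should be.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{formula}]
Combine Propositions~\ref{descent} and \ref{reciprocity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
The form $f$ is ordinary since $a_p\equiv1\pmod{\mathfrak{p}}$. The class of $c$ is non-zero and trivial at $p$, so it is ramified at $N$ by Lemma~\ref{coh0}. Thus $\Theta$ is a non-zero constant multiple of $\theta_N$. By \eqref{nonsplit} we have $\epsilon_N=1$. Theorem~\ref{formula} now shows that $\mu(f)=0$ and $\lambda(f)=2j$ if and only if $s_N+\ord\theta_N=2j$. Apply Proposition~\ref{density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $L=\log\log H$. Fix an integer $B\ge4$ and put $Z=H^{1/B}$. We shall discard subsets of $\mathcal{F}(H)$ of proportion $O(1/B)+o(1)$, as $H\to\infty$, and show that the remaining curves $E=E_{a,b}$ satisfy
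\begin{equation}\label{goal}
\mu(E)=0,\quad\lambda(E)=\sigma(E)-\tau(E)+O_B(1),\quad\tau(E)\le BL,\quad
\sigma(E)\sim\frac{m}{\log p}L\log L .
\end{equation}
As $B$ is arbitrary, this suffices. Probabilities are computed in $\mathcal{B}(H)$. There a condition modulo $q\le H$ of density $\beta$ has probability $\beta(1+O(q/H))$.

\emph{Large primes.} Discard the pairs with $\gcd(a,b)>B$. The additive primes then contribute $O_B(1)$ to Theorem~\ref{formula}. By Proposition~\ref{large} we may also assume that every prime $\ell>Z$ dividing $F_1F_2$ has $s_\ell=O_B(1)$. There are $O(B)$ such primes.

\emph{The highest pole.} Call a prime $\ell$ \emph{deep} if $\ell\le Z$, $\ell\equiv1\pmod p$ and $s_\ell\ge L/B$. If $p^j$ is the least power of $p$ which is at least $L/B$, the deep primes are the primes $\ell\le Z$ with $\ell\equiv1\pmod{p^{j+1}}$. By Lemmas~\ref{reduction} and \ref{mertens}, the number of deep primes dividing $F_2$ has mean $L/(2p^j)+o(1)$, and
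$$B/(2p)<L/(2p^j)\le B/2 .$$
Since $Z^2\le H^{1/2}$, its variance is at most its mean plus $o(1)$. By Chebyshev's inequality we may assume that this number lies between $1$ and $B$.

The same lemmas show that a deep prime with $s_\ell>BL$ divides $F_2$ with probability $O(1/B)$, and that the square of a deep prime divides $F_2$ with probability $o(1)$. Discard these cases. For large $H$, Lemma~\ref{reduction} shows that $E[p]$ is ramified at each deep prime dividing $F_2$. Hence $s:=\tau(E)$ lies in $[L/B,BL]$, and it is attained at exactly $t$ primes $\ell_1,\dots,\ell_t$, all deep, with $1\le t\le B$.

Every other term of $\Theta$ has a pole of order at most $s/p$. So Lemma~\ref{pole} gives, for any fixed even $d$ and all large $H$,
\begin{equation}\label{top}
T^s\Theta\equiv\sum_{i=1}^t n_i'\,u_{\ell_i}\bar u_{\ell_i}\pmod{T^d},\qquad n_i'\in\F_p^{*}.
\end{equation}

\emph{Cancellation is rare.} If the right side of \eqref{top} vanishes, then $u_{\ell_t}\bar u_{\ell_t}$ lies in the $\F_p$-span of the other $t-1$ products in $\Omega/T^d$. This span has at most $p^B$ elements. Given distinct deep primes $\ell_1,\dots,\ell_t$ have product at most $H$, so they all divide $F_2$ with probability $O_B\bigl(1/(\ell_1\cdots\ell_t)\bigr)$. We sum over $\ell_t$ by Lemma~\ref{cheb}, over the other primes by Lemma~\ref{mertens}, and then over the $O_B(1)$ values of $s$ and $t$. The probability of vanishing is thus $O_B(p^{-d/4})+o(1)$.

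Choose $d=d(B)$ so that the first term is at most $1/B$, and discard this event. Then $-s\le\ord\Theta<-s+d$. Theorem~\ref{formula} gives the first three assertions of \eqref{goal}.

\emph{The size of $\sigma(E)$.} Let $\xi_\ell=1$ if $\ell\mid F_1$, or if $\ell\mid F_2$ and $\ell\equiv1\pmod p$. Let $\xi_\ell=0$ otherwise. By the first step and Lemma~\ref{reduction},
$$\sigma(E)=\sum_{\ell\le Z,\ \ell\ne p}s_\ell\xi_\ell+O_B(1).$$
The condition $s_\ell=p^j$ selects $p-1$ classes modulo $p^{j+2}$ above each non-zero class modulo $p$. Call $\ell$ \emph{exceptional} if $\ell<p^2s_\ell$. There are fewer than $p^2$ exceptional primes with $s_\ell=p^j$, and each exceeds $p^{j/(p-1)}$. So the reciprocals of the exceptional primes have a finite sum, and outside an event of probability $O(1/B)$ they contribute $O_B(1)$.

The event $\xi_\ell=1$ has density $2m/\ell+O(\ell^{-2})$ if $\ell\equiv1\pmod p$, and $m/\ell+O(\ell^{-2})$ in the other $p-2$ classes. By Lemma~\ref{mertens}, the sum of these densities over the non-exceptional $\ell\le Z$ with $s_\ell=p^j$ is
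$$\frac{m}{p^j}\bigl(L+O_B(j+1)\bigr).$$
Hence the primes with $s_\ell>L\sqrt{\log L}$ contribute nothing, except with probability $o(1)$. The sum of $s_\ell\xi_\ell$ over the remaining primes has mean $(m/\log p+o(1))L\log L$ and variance $O(L^2\sqrt{\log L})$. Chebyshev's inequality gives the last assertion of \eqref{goal}.
\end{proof}

\section{Computation of the element $\Theta(A)$}\label{sec_rec}

The element \eqref{Theta} is defined at $p$, through a cochain $x$ which depends on $A$. We now move the computation to the ramified primes, where only the fixed homomorphism $\rho$ is needed. The idea is that of R\'edei reciprocity for triple symbols; see Stevenhagen \cite{St}. Heisenberg representations and Massey products were brought into cyclotomic Iwasawa theory by Sharifi \cite{Sh}.

\begin{proposition}\label{reciprocity}
We have $\Theta(A)=\sum n_\ell\theta_\ell$, summed over the primes $\ell\in\Sigma$ with $\ell\equiv\pm1\pmod p$.
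\end{proposition}

\begin{proof}
Define a cochain with values in $\Omega(\omega^2)$ by $y(g)=z(g)-\frac12u(g)\bar u(g)$. The pointwise product $u\bar u$ has coboundary $-(u\cup\bar u+\bar u\cup u)$, so $dy=u\cup\bar u$. Put
$$\beta:=x\cup\bar u-c\cup y\in C^2\bigl(G_\Sigma,\K(\omega)\bigr).$$
Then $d\beta=-c\cup u\cup\bar u+c\cup dy=0$. The local invariants of $\beta$ add up to zero, and $c$ vanishes on $G_p$. Therefore
$$\Theta(A)=\inv_p\beta=-\sum_{\ell\in\Sigma}\inv_\ell\beta .$$

Fix $\ell\in\Sigma$ and restrict all cochains to $G_\ell$. Put $b=u_\ell/(w_\ell k_\ell-1)\in\K(\omega\kappa)$. The unramified cocycles $u$ and $db$ agree at $\Fr_\ell$, so they are equal. It follows that
$$x':=x-c\cup b,\qquad y':=y-b\cup\bar u$$
are cocycles, and that $\beta=x'\cup\bar u-c\cup y'$. The first term is a coboundary because $\bar u=d\bar b$. Thus $-\inv_\ell\beta=\inv_\ell(c\cup y')$.

The cocycle $y'$ is unramified, with values in $\K(\omega^2)$. If $\ell^2\not\equiv1\pmod p$ it is a coboundary. Otherwise it equals $y'(\Fr_\ell)\chi_\ell$, and
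$$y'(\Fr_\ell)=z_\ell-\frac12u_\ell\bar u_\ell-\frac{u_\ell\bar u_\ell}{w_\ell k_\ell-1}=\theta_\ell .$$
The proposition follows from \eqref{nl}.
\end{proof}

\section{Cohomological calculations and some lemmas}\label{sec_lemmas}

This section collects the auxiliary results quoted above. The first three lemmas are unchanged by extension of scalars from $\F_p$ to $\F$.

\begin{lemma}\label{coh0}
\begin{enumerate}
\item $H^2(G_0,\F_p(\omega^i))=0$ for $i=0,1,2$. A class in $H^1(G_0,\F_p(\omega^{-1}))$ which is trivial at $p$ is zero.
\item $H^2(G_0,\Omega(\omega\kappa))=0$, and $H^1(G_0,\Omega(\omega\kappa))$ is free of rank one over $\Omega$. The Kummer class of $p$ lifts to it, and any lift $u$ is a generator.
\item $H^1(G_0,W(\kappa))=0$, the map $v\mapsto vu$ is an isomorphism $W\to H^1(G_0,W(\omega\kappa))$, and $H^2(G_0,\,\cdot\,)$ vanishes on $W(\kappa)$ and $W(\omega\kappa)$.
\end{enumerate}
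\end{lemma}

\begin{proof}
(1) The groups $H^1(G_0,\F_p)$ and $H^1(G_0,\mu_p)$ have dimension one, by the Kronecker--Weber theorem and Kummer theory. The global Euler characteristic formula gives the cases $i=0,1$.

A non-zero class in $H^1(G_0,\F_p(\omega^{-1}))$ trivial at $p$ would give a non-zero $\omega^{-1}$-part in the $p$-class group of $\Q(\mu_p)$. For $p\ge5$ this is excluded by Herbrand's theorem, as $B_2=1/6$. For $p=3$ the class number is one. Since $H^2(G_p,\F_p(\omega^2))=0$, Poitou--Tate duality gives the case $i=2$.

(2) Each $(\Omega/T^n)(\omega\kappa)$ is a successive extension of copies of $\mu_p$, so $H^2$ vanishes. The sequence for multiplication by $T$ then shows that $H^1$ has no $T$-torsion and reduces modulo $T$ to $H^1(G_0,\mu_p)$.

(3) The vanishing of $H^2$ follows from (1) in the same way, and the statement on $W(\omega\kappa)$ follows from (2). Finally, in the exact sequence
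$$0\to H^0(G_0,W(\kappa))/T\to H^1(G_0,\F_p)\to H^1(G_0,W(\kappa))[T]\to0$$
the first two terms have dimension one.
\end{proof}

\begin{lemma}\label{cohS}
The group $H^1(G_\Sigma,W(\kappa))$ has dimension $r_1$. The map $v\mapsto vu$ embeds $W$ in $H^1(G_\Sigma,W(\omega\kappa))$ with cokernel of dimension $r_0$. The functor $H^2(G_\Sigma,\,\cdot\,)$ vanishes on $W(\kappa)$, $W(\omega\kappa)$ and $\K(\kappa)$.
\end{lemma}

\begin{proof}
For $D=W(\kappa)$ or $W(\omega\kappa)$ we use the localization sequence
\begin{align*}
0\to H^1(G_0,D)&\to H^1(G_\Sigma,D)\to\bigoplus_{\ell\in\Sigma}H^0(\F_\ell,D(\omega^{-1}))\\
\to H^2(G_0,D)&\to H^2(G_\Sigma,D)\to\bigoplus_{\ell\in\Sigma}H^1(\F_\ell,D(\omega^{-1})).
\end{align*}
The operator $\Fr_\ell-1$ acts on $D(\omega^{-1})$ as $w_\ell^{-1}k_\ell-1$ or $k_\ell-1$ respectively. A non-zero element of $\Omega$ acts surjectively on $W$, with kernel of dimension equal to its order. Lemma~\ref{coh0} now gives all the assertions about $D$. The $\K$-vector space $H^2(G_\Sigma,\K(\kappa))$ is then a quotient of the finitely generated $\Omega$-module $H^2(G_\Sigma,\Omega(\kappa))$, so it is zero.
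\end{proof}

\begin{lemma}\label{cohp}
The map $\eta\mapsto\inv_p(\eta\cup\bar u)$ is an isomorphism $H^1(G_p,W(\kappa))\to W$.
\end{lemma}

\begin{proof}
The $G_p$-module $\Omega(\omega\kappa^{-1})$ has $H^0=0$ and, by duality, finite $H^2$. Its $H^1$ has rank one by the local Euler characteristic formula, and is torsion-free because $H^0(G_p,\mu_p)=0$. The class of $\bar u$ is a generator, since it reduces modulo $T$ to the non-zero class of $p$ in $\Q_p^{*}/\Q_p^{*p}$. The lemma now follows from local duality.
\end{proof}

\begin{lemma}[\cite{No}, Lemma~6.3]\label{mertens}
Uniformly for $q\ge2$, $r$ prime to $q$, and $x\ge3$,
$$\sum_{q<\ell\le x,\ \ell\equiv r\ (q)}\frac1\ell=\frac{\log\log x+O(\log q)}{\varphi(q)} .$$
\end{lemma}

\begin{lemma}\label{cheb}
Fix $B\ge1$ and an even $d\geq 2$, and put $L=\log\log H$. Let $s\in[L/B,BL]$ be a power of $p$, and let $V$ be an $\F_p$-subspace of $\Omega/T^d$. As $H\to\infty$, the sum of $1/\ell$ over the primes $\ell\le H$ with
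$$\ell\equiv1\pmod{ps},\qquad u_\ell\bar u_\ell\bmod T^d\in V$$
is at most $2B\,\sharp V\,p^{-d/4}+o(1)$, uniformly in $s$ and $V$.
\end{lemma}

\begin{proof}
Write $v\in\Omega/T^d$ as $v_{+}+v_{-}$ with $\bar v_\pm=\pm v_\pm$, so that $v\bar v=v_{+}^2-v_{-}^2$. The element $v_{+}$ ranges over a ring $\F_p[S]/S^{d/2}$. In this ring two elements with the same square agree up to sign modulo $S^{\lceil d/4\rceil}$. So the set $\mathcal{C}$ of $v$ with $v\bar v\in V$ has proportion at most $2\,\sharp V\,p^{-d/4}$.

For large $H$ we have $s\ge d$. By Proposition~\ref{rho}, the triple $(\omega,\ \kappa\bmod\Gamma^s,\ u\bmod T^d)$ then cuts out a Galois extension of degree $n=(p-1)sp^d\ll_{B,d}L$. It is ramified at no finite prime but $p$, so its discriminant $D$ satisfies $\log|D|\ll n\log n$ (\cite{Se}, Proposition~6). Our primes are those with Frobenius in the conjugation-stable set $\{1\}\times\{1\}\times\mathcal{C}$.

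By \cite{LO}, Theorem~1.3, if $\log x\ge10\,n(\log|D|)^2$ then the number of these primes up to $x$ is at most
$$\frac{2\,\sharp\mathcal{C}}{n}\,\mathrm{Li}(x)+O_d\Bigl(x\exp\bigl(-c_0\sqrt{(\log x)/n}\bigr)\Bigr),$$
with $c_0>0$ absolute. The factor $2$ absorbs a possible exceptional zero. The bound applies when $\log x\ge L^4$. By partial summation, the primes in $(e^{L^4},H]$ contribute at most $2L\,\sharp\mathcal{C}/n+o(1)$, which is within the stated bound. The smaller primes contribute $O_B((\log L)/L)$ by Lemma~\ref{mertens}.
\end{proof}

\section{Large prime factors of the discriminant}\label{sec_large}

We have no control of $\theta_\ell$ at the largest prime factors of the discriminant. The next result shows that their poles are usually too small to matter. The notation is that of \S\ref{sec_WE}.

\begin{proposition}\label{large}
Fix integers $B\geq4$ and $h\ge1$. The proportion of $(a,b)\in\mathcal{F}(H)$ for which $F_1F_2$ has a prime factor $\ell>H^{1/B}$ with $s_\ell\ge p^h$ is $O(p^{-h}\log B)+o(1)$ as $H\to\infty$. The implied constant is absolute.
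\end{proposition}

\begin{proof}
Put $Y=28H^3$ if $p=3$ and $Y=15H^2$ otherwise. A given prime $\ell\le Y$, $\ell\neq p$, divides $F_1F_2$ for a proportion $O(1/\ell)$ of $\mathcal{F}(H)$. For $p=3$ this holds because $b$ is confined to two classes modulo $\ell$ once $a$ is given. For $p=5,7$ the pairs lie in at most six lattices of index $\ell$, and each contains $O(1+H^2/\ell)$ coprime pairs of the box (\cite{HB}, Lemma~2). The primes with $s_\ell\ge p^h$ form a union of fixed residue classes of density $p^{-h}$. Summing $1/\ell$ over them in $(H^{1/B},Y]$ gives the required bound.

A prime factor $\ell>Y$ occurs only if $p=7$ and $|F_2|=n\ell$ with $n<H$ and $7\nmid n$. Then $(a,b)$ lies in a lattice $a\equiv rb\pmod n$, where $r$ is one of the $\varrho(n)$ roots of $F_2(x,1)$ modulo $n$. On the non-zero vectors of this lattice $F_2$ is a non-zero multiple of $n$, so they have length $\gg n^{1/3}$. A reduced basis thus satisfies $|v_1|\,|v_2|\asymp n$ and $|v_i|\ll n^{2/3}$. The pairs of the box in this lattice are of the form $x_1v_1+x_2v_2$ with $|x_i|\le X_i$, where
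$$X_1,X_2\gg H^{1/3},\qquad X_1X_2\ll H^2/n .$$

The condition $s_\ell\ge7^h$ gives $F_2^{\,6}\equiv n^6\pmod{7^{h+1}}$. By Euler's identity the gradient of $F_2$ is non-zero modulo $7$ wherever $F_2$ is a unit. So this congruence holds for a proportion $O(7^{-h})$ of the classes of $(x_1,x_2)$ modulo $7^{h+1}$.

In each class we apply Selberg's upper bound sieve with the primes $q\le H^{1/20}$ such that $q\equiv\pm1\pmod7$ and $q\nmid n$. None of them divides $F_2=\pm n\ell$, while the condition $q\mid F_2$ has density $3/q-2/q^2$. The remainder terms are negligible, because the sieve moduli are at most $H^{1/10}$ and $X_i\gg H^{1/3}$. For large $H$, each lattice therefore contributes
$$\ll7^{-h}\,\frac{H^2}{n\log H}\prod_{q\mid n}\Bigl(1+\frac4q\Bigr)$$
pairs. For a prime $q\ne7$ we have $\varrho(q^i)=3$ if $q\equiv\pm1\pmod7$, and $\varrho(q^i)=0$ otherwise. Hence
$$\sum_{n<H,\ 7\nmid n}\frac{\varrho(n)}{n}\prod_{q\mid n}\Bigl(1+\frac4q\Bigr)
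\le\prod_{q\le H,\ q\equiv\pm1\ (7)}\Bigl(1+\frac3q+O(q^{-2})\Bigr)\ll\log H ,$$
and the total number of these pairs is $O(7^{-h}H^2)$.
\end{proof}

\end{document}
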